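\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\def\kk{{\mathbb K}}\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}
\def\lr{{\mathcal{LR}}}\def\Face{{\mathcal F}}\def\cone{{\mathcal C}}
\def\longto{\longrightarrow}\def\pt{{\rm pt}}
\def\hG{{\hat G}}\def\hB{{\hat B}}\def\hT{{\hat T}}\def\hU{{\hat U}}
\def\hW{{\hat W}}\def\hP{{\hat P}}\def\hL{{\hat L}}
\def\hw{{\hat w}}\def\hu{{\hat u}}\def\hnu{{\hat\nu}}\def\hrho{{\hat\rho}}
\def\bG{{\mathbf G}}\def\bB{{\mathbf B}}\def\bT{{\mathbf T}}\def\bU{{\mathbf U}}
\def\fg{{\mathfrak g}}\def\fb{{\mathfrak b}}\def\ft{{\mathfrak t}}
\def\fu{{\mathfrak u}}\def\fn{{\mathfrak n}}\def\fp{{\mathfrak p}}
\def\fl{{\mathfrak l}}\def\fm{{\mathfrak m}}
\def\hfg{{\hat\fg}}\def\hfn{{\hat\fn}}\def\hfp{{\hat\fp}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{theoi}{Theorem}
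\renewcommand{\thetheoi}{\Alph{theoi}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill$\square$\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}
\newenvironment{nota}{\par\noindent{\bf Notation.}}{\par\medskip}

\begin{document}
\title{Highest Weight Vectors and the\\ Generalized Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\subset\hG$ be connected reductive groups. Ressayre found the irredundant
system of inequalities for the cone $\lr(G,\hG)$ which governs the restriction of
representations from $\hG$ to $G$. We give a short proof of his theorem. It works with
highest weight vectors in the coordinate ring of $\hG$, and needs neither the
Hilbert--Mumford criterion nor the theory of instability.

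The same argument describes the smaller faces and the redundant inequalities.
\end{abstract}

\section{Introduction}

This article gives a short proof of Ressayre's solution \cite{R1} of the generalized
Horn problem. The statements come first, and the method afterwards.

Consider two connected reductive groups $G\subset\hG$, with maximal tori
$T\subset\hT$ and Borel subgroups $B\supset T$ and $\hB\supset\hT$. Write $V_\nu$ and
$V_\hnu$ for their simple modules of highest weights $\nu$ and $\hnu$. The problem is:
\begin{center}
When does $V_{n\nu}\otimes V_{n\hnu}$ contain a nonzero $G$-invariant vector for some
$n\geq1$?
\end{center}
The pairs $(\nu,\hnu)$ with this property generate a polyhedral cone $\lr(G,\hG)$ in
$X(T\times\hT)_\QQ$, and one asks for its facets. Here $X(\cdot)$ is the group of
characters; $Y(\cdot)$ will be the group of one parameter subgroups.

Some notation is needed for the answer. Let $W,\hW$ be the Weyl groups, $\fg,\hfg$ the
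Lie algebras, and $\rho,\hrho$ the half-sums of positive roots. Let $\lambda\in Y(T)$
be dominant for $G$. Its stabilizers in $W$ and $\hW$ are $W_\lambda$ and
$\hW_\lambda$, and $\lambda^+$ is its $\hW$-conjugate which is dominant for $\hG$. Set
$$
\hP=\{x\in\hG\,:\,\lim_{t\to0}\lambda(t)x\lambda(t)^{-1}\mbox{ exists}\},\qquad
P=G\cap\hP,
$$
and let $\iota:G/P\longto\hG/\hP$ be the natural closed immersion. To
$w\in W/W_\lambda$ and $\hw\in\hW/\hW_\lambda$ correspond the Schubert varieties
$\Lambda_w=\overline{BwP/P}$ and $\Lambda_\hw=\overline{\hB\hw\hP/\hP}$. Two conditions
on the triple $(\lambda,w,\hw)$ will occur:
\begin{gather}
\iota^*([\Lambda_\hw])\cdot[\Lambda_w]=[\pt]\in{\rm H}^*(G/P,\ZZ),\label{c1}\\
\langle w\lambda,\rho\rangle+\langle\hw\lambda,\hrho\rangle=
\langle\lambda,\rho\rangle-\langle\lambda^+,\hrho\rangle.\label{c2}
\end{gather}
Finally, among the weights of $T$ in $\hfg/\fg$, take those orthogonal to $\lambda$,
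and let $r(\lambda)$ be the codimension of their span in $X(T)_\QQ$. We call $\lambda$
{\it admissible} if it is nonzero and indivisible, and $r(\lambda)=1$.

\begin{theoi}\label{thA}
Suppose that $\fg$ and $\hfg$ have no nonzero ideal in common. Then $\lr(G,\hG)$ has
nonempty interior. A pair $(\nu,\hnu)$ of dominant weights lies in $\lr(G,\hG)$ if and
only if
\begin{equation}\label{ineq}
\langle w\lambda,\nu\rangle+\langle\hw\lambda,\hnu\rangle\leq0
\end{equation}
for every dominant admissible $\lambda$ and every
$(w,\hw)\in W/W_\lambda\times\hW/\hW_\lambda$ satisfying \eqref{c1} and \eqref{c2}.
\end{theoi}

A longer list, with any positive multiple of $[\pt]$ in \eqref{c1} and without
\eqref{c2}, is due to Berenstein and Sjamaar \cite{BS}. For $G$ diagonal in $G^s$,
Theorem~\ref{thA} is due to Belkale and Kumar \cite{BK}. The general case is
Ressayre's, as is the following theorem, which Knutson, Tao and Woodward \cite{KTW} had
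proved for ${\rm SL}_n\subset{\rm SL}_n\times{\rm SL}_n$.

\begin{theoi}\label{thB}
The inequalities of Theorem~\ref{thA} define pairwise distinct facets of $\lr(G,\hG)$,
none of them contained in a wall of the dominant chamber. Hence none of these
inequalities follows from the others and from dominance.
\end{theoi}

\begin{remark}
These are the first two theorems of \cite{R1}, normalized as in \cite{Ku}. Three
points should be noted when comparing with the 2007 preprint. We define the cone by
invariants of $V_\nu\otimes V_\hnu$, as its Section~8 does. Its sign $\geq$ in
\eqref{ineq} has to be read as $\leq$, as ${\rm SL}_2\subset{\rm SL}_2^2$ shows. Our
\eqref{c2} is the numerical condition of its Section~8.3; the formula in its
introduction is the case $\lambda=\lambda^+$.
\end{remark}

Two further results of \cite{R1} come with the proof, and require no assumption on
ideals. Let $\Face(\lambda,w,\hw)$ be the set of points of $\lr(G,\hG)$ where
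\eqref{ineq} is an equality. Codimensions of faces are taken in $X(T\times\hT)_\QQ$.

\begin{theoi}\label{thC}
Suppose that $\iota^*([\Lambda_\hw])\cdot[\Lambda_w]=d[\pt]$ with $d\geq1$, and that
$\Face(\lambda,w,\hw)$ contains a pair $(\nu,\hnu)$ with $\nu$ strictly dominant. Then
\eqref{c1} and \eqref{c2} hold.
\end{theoi}

\begin{theoi}\label{thD}
If $\lambda$ is dominant and $(\lambda,w,\hw)$ satisfies \eqref{c1} and \eqref{c2},
then \eqref{ineq} holds on $\lr(G,\hG)$, and $\Face(\lambda,w,\hw)$ is a face of
codimension $r(\lambda)$. Every face which meets the interior of the dominant chamber
is of this form.
\end{theoi}

The proof in \cite{R1} starts from a line bundle on $G/B\times\hG/\hB$ with no
semistable point. It extracts a one parameter subgroup from the open stratum of the
instability stratification, using theorems of Kempf, Ness, Hesselink and Kirwan. It
then follows this stratum as the line bundle moves, with the help of theorems of Luna.
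Expositions are given in \cite{Br13,Ku}. Paradan's K\"ahler version \cite{Pa} also rests
on the Kirwan--Ness stratification. Vergne and Walter \cite{VW} avoid it, for moment
cones of representations, by studying a Hessian, but their list is in general redundant.

Our starting point is that the normal vector $\tau$ of a facet is already a one
parameter subgroup of $T\times\hT$, and so acts on the variety $\hG$ by left and right
multiplication. Take a highest weight vector $f\in\kk[\hG]$ whose weight is strictly
dominant and lies on the facet. By the local structure theorem, whose proof takes a few
lines, $\{f\neq0\}$ is the product of a maximal unipotent subgroup of $G\times\hG$ and
a slice $S$. The inequality of the facet says that $\tau$ has a limit at each point of
$S$. A fixed point of $\tau$ then shows that $\tau=(w\lambda,\hw\lambda)$, and the
product decomposition gives \eqref{c1} and \eqref{c2}. For the converse, we extend
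highest weight vectors from the fixed locus of $\tau$ to rational functions on $\hG$,
and write these in lowest terms.

Several ideas are borrowed. The local structure theorem is due to Brion, Luna and Vust
\cite{BLV}, and the proof we give is Knop's \cite{Kn}. The closest antecedent is
Brion's recursive description \cite{Br99} of the general faces of a moment polytope by
fixed points of one parameter subgroups. As we recall it, the local structure theorem
is already his tool, and Proposition~\ref{prop:face} should be seen as an affine
variant of his result. Well covering pairs, their cohomological interpretation, and the
plan of extending invariants from the fixed locus come from \cite{R1}. The Jacobian
argument goes back to \cite{BK}, and variants of our map $\eta$ appear in
\cite{R2,Pa,VW,BDR}. Lemma~\ref{lem:dim} is due to Montagard and Ressayre \cite{MR}.
What we add is the use of the slice for $G\times\hG$ acting on $\hG$, which gives the
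form of the normal vector and both conditions in one step. All the results just listed
are proved below in the form we need. The theorems of \cite{R1} on arbitrary projective
$G$-varieties are neither used nor reproved.

Section~\ref{sec:prelim} interprets the cone by functions on $\hG$ and computes its
dimension. Section~\ref{sec:BLV} proves the local structure theorem.
Section~\ref{sec:cov} translates \eqref{c1} and \eqref{c2} into geometry.
Theorems~\ref{thA}, \ref{thB} and \ref{thD} are proved in Section~\ref{sec:faces}.
Section~\ref{sec:compl}, which they do not depend on, treats Theorem~\ref{thC} and
tensor products.

\medskip
\noindent{\bf Convention.}
We work over an algebraically closed field $\kk$ of characteristic zero. If
$\kk\neq\mathbb C$, read Chow rings for cohomology rings. No inclusion between $B$ and
$\hB$ is assumed.

\section{Preliminaries on semi-invariants}\label{sec:prelim}

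\begin{nota}
The unipotent radicals of $B$ and $\hB$ are $U$ and $\hU$. Set $\bG=G\times\hG$,
$\bB=B\times\hB$, $\bT=T\times\hT$ and $\bU=U\times\hU$. The group $\bG$ acts on $\hG$
by $(g,\hat g).x=gx\hat g^{-1}$.

When a Borel subgroup acts on a variety $Z$, a {\it semi-invariant of weight $\chi$} is
a nonzero regular function $f$ such that $f(b.z)=\chi(b)^{-1}f(z)$ for all $b$ and $z$.
{\it Rational semi-invariants} are defined likewise. We set $Z_f=\{f\neq0\}$. On $\hG$,
the Borel subgroup is $\bB$ unless otherwise stated.
\end{nota}

\subsection{A cone of weights}

As a $\bG$-module, $\kk[\hG]=\bigoplus_\hnu V_\hnu^*\otimes V_\hnu$. So $(\nu,\hnu)$ is
the weight of a semi-invariant if and only if $V_\nu$ embeds in $V_\hnu^*$, that is,
$(V_\nu\otimes V_\hnu)^G\neq0$. Thus $\lr(G,\hG)$ is generated by the weights of $\bT$
in $A=\kk[\hG]^\bU$. Since semi-invariants can be multiplied, each point of the cone
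has a positive multiple which is such a weight. The invariants of a maximal unipotent
subgroup of a reductive group acting on an affine variety form a finitely generated
algebra \cite[\S9]{Gr}. Hence the cone is polyhedral.

\begin{lemma}\label{lem:frac}
Let $\phi$ be a rational semi-invariant on $\hG$, regular at a point $c$. Then
$\phi^N=f_1/f_2$ for some $N\geq1$ and some semi-invariants $f_1,f_2$ with
$f_2(c)\neq0$.
\end{lemma}

\begin{proof}
The divisor of poles $D$ of $\phi$ is $\bB$-stable and avoids $c$. The Picard group of
$\hG$ is finite \cite[\S4]{KKLV}, so $ND$ is the divisor of a regular function $f_2$
for some $N\geq1$. The function $(b,x)\mapsto f_2(b.x)/f_2(x)$ is a unit on
$\bB\times\hG$. By Rosenlicht's theorem \cite[\S1]{KKV}, a unit on a product of
irreducible varieties is a product of units on the factors. Ours equals $1$ for $b=e$,
so it depends on $b$ only. Hence $f_2$ is a semi-invariant, and so is $f_1=\phi^Nf_2$.
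\end{proof}

\subsection{The dimension of the cone}

\begin{lemma}\label{lem:dim}
The codimension of $\lr(G,\hG)$ equals the codimension in $X(T)_\QQ$ of the span of the
weights of $\hfg/\fg$. It is zero if $\fg$ and $\hfg$ have no nonzero ideal in common.
\end{lemma}

\begin{proof}
Changing $\hB$ moves the cone by an element of $\hW$. So we may assume that the Borel
subgroup $\hT\hU^-$ opposite to $\hB$ contains $B$. The open cell
$\Omega=\hU^-\hT\hU$ is then $\bB$-stable. By Lemma~\ref{lem:frac}, the cone has the
same span as the weights of
$$
\kk[\Omega]^\bU=\kk[U\backslash\hU^-]\otimes\kk[\hT].
$$
These are the pairs $(\beta-\hnu_{|T},\hnu)$, where $\hnu\in X(\hT)$ is arbitrary and
$\beta$ is a weight of $T$, acting by conjugation, in $\kk[U\backslash\hU^-]$. So the
codimension of the cone is that of the span of the $\beta$'s.

The variety $U\backslash\hU^-$ is homogeneous under a unipotent group, hence smooth,
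irreducible and affine. Its base point is fixed by $T$, with tangent space
$M=\hat\fu^-/\fu$. Filtering by the order of vanishing at this point, we see that the
$\beta$'s are the weights of the symmetric algebra of $M^*$. Since
$\hfg/\fg\simeq M\oplus M^*\oplus\hat\ft/\ft$ as $T$-modules, the first assertion follows.

Write $\hfg=\fg\oplus\fm$ with $\fm$ stable by $G$. The kernel of the action of $\fg$
on $\fm$ is an ideal of $\fg$ commuting with $\fm$, hence an ideal of $\hfg$. If it is
zero, $\ft$ acts faithfully on $\fm$, and the weights of $\fm$ span $X(T)_\QQ$.
\end{proof}

\section{A theorem by Brion, Luna and Vust}\label{sec:BLV}

The next lemma holds for any connected reductive group. We state it for $G$, and will
apply it mainly to $\bG$.

\begin{lemma}\label{lem:slice}
Let $Z$ be an affine $G$-variety, and $f$ a $B$-semi-invariant on $Z$ whose weight
$\nu$ is strictly dominant. There is a morphism $\psi:Z_f\longto U$ such that
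$$
\psi(ut.z)=ut\,\psi(z)\,t^{-1}\qquad(u\in U,\ t\in T,\ z\in Z_f).
$$
Consequently $S=\psi^{-1}(e)$ is affine and $T$-stable, and the action map
$U\times S\longto Z_f$ is an isomorphism.
\end{lemma}

\begin{proof}
View $\nu$ as a $T$-fixed element of $\fg^*$, zero on the root spaces. The affine space
$E=\nu+\fb^\perp$ is $B$-stable and has dimension $\dim U$. As $\nu$ vanishes on no
coroot, its stabilizer in $\fg$ is $\ft$. So its stabilizer in $U$ is finite, hence
trivial. Orbits of a unipotent group in an affine variety are closed. Therefore
$u\mapsto u.\nu$ is an isomorphism from $U$ onto $E$.

Define $m:Z_f\longto\fg^*$ by
$$
m(z)(\xi)=\frac{(\xi.f)(z)}{f(z)}.
$$
Since $f$ is an eigenvector of $B$ of weight $\nu$, the map $m$ is $B$-equivariant and
takes its values in $E$. Define $\psi$ by $m(z)=\psi(z).\nu$. It has the required
equivariance, and $z\mapsto(\psi(z),\psi(z)^{-1}.z)$ is inverse to the action map.
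\end{proof}

\section{Well covering pairs}\label{sec:cov}

\subsection{Definitions}

\begin{nota}
Fix a dominant $\lambda\in Y(T)$ and elements $w\in W$, $\hw\in\hW$, lifted to $G$ and
$\hG$. Let $L$ and $\hL$ be the centralizers of $\lambda$ in $G$ and $\hG$. Set
$$
\tau=(w\lambda,\hw\lambda)\in Y(\bT),
$$
so that \eqref{ineq} reads $\langle\tau,\chi\rangle\leq0$ for $\chi=(\nu,\hnu)$.

The subgroups $\bU_{<0}$, $\bU_0$ and $\bU_{\geq0}$ of $\bU$ are generated by the root
subgroups on which $\tau$ has negative, zero and nonnegative weight respectively. We
write $\bU_{<0}=U_{<0}\times\hU_{<0}$, and so on. Multiplication
$\bU_{<0}\times\bU_{\geq0}\longto\bU$ is an isomorphism. For $b\in\bB$, the limit
$\bar b=\lim_{t\to0}\tau(t)b\tau(t)^{-1}$ exists if and only if $b\in\bT\bU_{\geq0}$,
and then $\bar b\in\bT\bU_0$.
\end{nota}

We have $\tau(t).(wx\hw^{-1})=w\,\lambda(t)x\lambda(t)^{-1}\,\hw^{-1}$. So the fixed
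locus of $\tau$ in $\hG$, and the set of $y\in\hG$ such that
$\bar y=\lim_{t\to0}\tau(t).y$ exists, are respectively
$$
C=w\hL\hw^{-1}\qquad\mbox{and}\qquad C^+=w\hP\hw^{-1}.
$$
Both are smooth, closed and irreducible, and $y\mapsto\bar y$ is a morphism from $C^+$
to $C$. The group $\bT\bU_{\geq0}$ preserves $C^+$, and
$\overline{b.y}=\bar b.\bar y$. Consider the map
$$
\eta\,:\,\bU_{<0}\times C^+\longto\hG,\qquad(u,y)\longmapsto u.y.
$$

\begin{defin}
The pair $(C,\tau)$ is {\it well covering} if $\eta$ is birational, and \'etale at some
point of $\{e\}\times C$.
\end{defin}

Recall that a birational morphism is an open immersion on its \'etale locus.

\begin{lemma}\label{lem:ineq}
Suppose that $\eta$ is dominant, and let $f$ be a semi-invariant on $\hG$ of weight
$\chi$. Then $\langle\tau,\chi\rangle\leq0$, with equality if and only if
$f_{|C}\neq0$.
\end{lemma}

\begin{proof}
As $f$ is $\bU$-invariant and $\eta$ is dominant, $f_{|C^+}\neq0$. Now let $t\to0$ in
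the identity $f(\tau(t).y)=t^{-\langle\tau,\chi\rangle}f(y)$, for $y\in C^+$.
\end{proof}

\subsection{Cohomological interpretation}

\begin{lemma}\label{lem:deg}
Let $d\geq1$. The general fiber of $\eta$ consists of $d$ points if and only if
$\iota^*([\Lambda_\hw])\cdot[\Lambda_w]=d[\pt]$.
\end{lemma}

\begin{proof}
The groups $U_{<0}$ and $\hU_{<0}$ act simply transitively on the cells $BwP/P$ and
$\hB\hw\hP/\hP$. So both statements imply
$\dim\Lambda_w+\dim\Lambda_\hw=\dim\hG/\hP$, and we assume this equality. For
$x\in\hG$ and $(u,\hu)\in\bU_{<0}$,
\begin{equation}\label{eq:fiber}
u^{-1}x\hu\in C^+\iff uw\hP=x\hu\hw\hP.
\end{equation}
Hence $\eta^{-1}(x)$ is in bijection with $\iota(BwP/P)\cap x\hB\hw\hP/\hP$.

By Kleiman's theorem \cite{Kl}, a smooth subvariety of $\hG/\hP$ meets a general
translate of another one transversally. Apply this to the cells of $\iota(\Lambda_w)$
and $\Lambda_\hw$. For general $x$, the varieties $\iota(\Lambda_w)$ and $x\Lambda_\hw$
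meet only in their open cells, and transversally. By the projection formula, the number
of intersection points is the degree of $\iota^*([\Lambda_\hw])\cdot[\Lambda_w]$.
\end{proof}

\begin{prop}\label{prop:dict}
The pair $(C,\tau)$ is well covering if and only if \eqref{c1} and \eqref{c2} hold.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:deg}, \eqref{c1} means that $\eta$ is birational. Assume this. Let
$\fn$ and $\hfn$ be the Lie algebras of $w^{-1}U_{<0}w$ and $\hw^{-1}\hU_{<0}\hw$. The
map $\eta$ is $\bU_{<0}$-equivariant and is the identity on $C^+$. So, for $p\in\hP$,
it is \'etale at $(u,wp\hw^{-1})$ if and only if
$$
D_p\,:\,\fn\oplus\hfn\longto\hfg/\hfp,\qquad
(\xi,\hat\xi)\longmapsto\xi-{\rm Ad}(p)\hat\xi
$$
is bijective. Thus $J(p)=\det D_p$, computed in fixed bases, is a nonzero regular
function on $\hP$, and $(C,\tau)$ is well covering if and only if $J_{|\hL}\neq0$.

Since $D_{\lambda(t)p\lambda(t)^{-1}}=\lambda(t)\circ D_p\circ\lambda(t)^{-1}$, we have
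$$
J(\lambda(t)p\lambda(t)^{-1})=t^\delta J(p),
$$
where $\delta$ is the sum of the weights of $\lambda$ in $\hfg/\hfp$ minus their sum in
$\fn\oplus\hfn$. Letting $t\to0$ shows that $J_{|\hL}\neq0$ if and only if $\delta=0$.

It remains to compute $\delta$. The sum of the weights of $\lambda$ in $\fn$ is
$$
\sum_{\alpha>0}\min(\langle w\lambda,\alpha\rangle,0)
=\frac12\sum_{\alpha>0}\bigl(\langle w\lambda,\alpha\rangle
-|\langle w\lambda,\alpha\rangle|\bigr)
=\langle w\lambda,\rho\rangle-\langle\lambda,\rho\rangle.
$$
Likewise, the sum is $\langle\hw\lambda,\hrho\rangle-\langle\lambda^+,\hrho\rangle$ in
$\hfn$, and $-2\langle\lambda^+,\hrho\rangle$ in $\hfg/\hfp$. So $\delta=0$ is exactly
\eqref{c2}.
\end{proof}

\section{Faces and well covering pairs}\label{sec:faces}

\subsection{From a face to a well covering pair}

\begin{prop}\label{prop:face}
Let $\tau\in Y(\bT)$ be nonpositive on $\lr(G,\hG)$, and zero at some strictly dominant
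point of this cone. Then $\tau=(w\lambda,\hw\lambda)$ for some dominant
$\lambda\in Y(T)$ and some $(w,\hw)\in W\times\hW$, and the pair $(C,\tau)$ is well
covering.
\end{prop}

\begin{proof}
Choose a semi-invariant $f$ whose weight is strictly dominant and orthogonal to $\tau$.
Lemma~\ref{lem:slice}, applied to $\bG$ acting on $\hG$, gives
$\hG_f\simeq\bU\times S$, with
\begin{equation}\label{eq:act}
\tau(t).(u,s)=(\tau(t)u\tau(t)^{-1},\,\tau(t).s).
\end{equation}
Hence $\kk[S]\simeq\kk[\hG_f]^\bU=A[1/f]$, compatibly with $\bT$. By assumption, every
weight $\chi$ of this algebra satisfies $\langle\tau,\chi\rangle\leq0$. So
$h(\tau(t).s)$ is a polynomial in $t$ for all $h\in\kk[S]$ and $s\in S$. As $S$ is
affine, {\it $\lim_{t\to0}\tau(t).s$ exists in $S$ for every $s\in S$.}

In particular, $\tau=(\mu,\hat\mu)$ fixes some $c\in S$, which means that
$\mu=c\hat\mu c^{-1}$. Write $\mu=w\lambda$ with $\lambda$ dominant. Then $\lambda$ and
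$\hat\mu$ are one parameter subgroups of $\hT$ which are conjugate under $\hG$, hence
under $\hW$. This proves that $\tau=(w\lambda,\hw\lambda)$.

The function $f$ is constant on the orbits of $\tau$. So if a point of $\hG_f$ has a
limit in $\hG$, this limit lies in $\hG_f$. Formula~\eqref{eq:act} now gives
$$
C^+\cap\hG_f\simeq\bU_{\geq0}\times S.
$$
Since $f$ is $\bU$-invariant, $\eta^{-1}(\hG_f)=\bU_{<0}\times(C^+\cap\hG_f)$. On this
open set, $\eta$ is the isomorphism
$$
\bU_{<0}\times\bU_{\geq0}\times S\longto\bU\times S.
$$
This open set contains $(e,c)$, so $(C,\tau)$ is well covering.
\end{proof}

\subsection{From a well covering pair to a face}

\begin{prop}\label{prop:codim}
If $(C,\tau)$ is well covering, then $\Face=\Face(\lambda,w,\hw)$ is a face of
$\lr(G,\hG)$ of codimension $r(\lambda)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ineq}, $\Face$ is a face, generated by the weights of the
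semi-invariants which are not identically zero on $C$. Let $\cone$ be the cone
generated by the weights of the $\bT\bU_0$-semi-invariants on $C$. Restriction to $C$
shows that $\Face\subset\cone$.

The element $(w,\hw)^{-1}$ of $\bG$ carries $C$ to $\hL$, and conjugates $\bT\bU_0$ to
a Borel subgroup of $L\times\hL$ containing $\bT$. So it carries $\cone$ to the cone
$\lr(L,\hL)$ defined by this Borel subgroup. The weights of $\hat\fl/\fl$ are those of
$\hfg/\fg$ which are orthogonal to $\lambda$. By Lemma~\ref{lem:dim}, $\cone$ therefore
has codimension $r(\lambda)$. It remains to show that $\cone$ lies in the span of
$\Face$.

Let $h$ be a $\bT\bU_0$-semi-invariant on $C$, of weight $\chi$. Since $\eta$ is
birational, the formula
$$
\phi(u.y)=h(\bar y)\qquad(u\in\bU_{<0},\ y\in C^+)
$$
defines a rational function $\phi$ on $\hG$. It is a rational semi-invariant of weight
$\chi$. Indeed, given $b\in\bB$, write $bu=u'b'$ with $u'\in\bU_{<0}$ and
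$b'\in\bT\bU_{\geq0}$. The elements $b$, $b'$ and $\bar{b'}$ have the same component in
$\bT$, so for general $(u,y)$,
$$
\phi(bu.y)=h(\bar{b'}.\bar y)=\chi(b)^{-1}\phi(u.y).
$$

As $C$ is irreducible, there is $c\in C$ such that $h(c)\neq0$ and $\eta$ is an open
immersion near $(e,c)$. Then $\phi$ is regular and nonzero at $c$. By
Lemma~\ref{lem:frac}, $\phi^N=f_1/f_2$ for two semi-invariants which do not vanish at
$c$. Their weights $\chi_1$ and $\chi_2$ lie in $\Face$, and $N\chi=\chi_1-\chi_2$.
\end{proof}

\subsection{The minimal list of inequalities}

\begin{proof}[Proof of Theorem~\ref{thD}]
The first assertion follows from Proposition~\ref{prop:dict}, Lemma~\ref{lem:ineq} and
Proposition~\ref{prop:codim}. Any face is cut out by some $\tau\in Y(\bT)$ which is
nonpositive on the cone. So the second assertion follows from
Propositions~\ref{prop:face} and~\ref{prop:dict}.
\end{proof}

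\begin{proof}[Proof of Theorems~\ref{thA} and \ref{thB}]
By Lemma~\ref{lem:dim}, the polyhedral cone $\lr(G,\hG)$ has nonempty interior. So it
is defined by the inequalities of its facets, and each of these occurs, up to a
positive scalar, in every finite system defining it.

A facet contained in a wall of the dominant chamber gives a dominance inequality. Any
other facet contains a strictly dominant point: add up, over all walls, a point of the
facet lying off that wall. By Theorem~\ref{thD}, such a facet is
$\Face(\lambda,w,\hw)$ for a triple satisfying \eqref{c1} and \eqref{c2}, with
$\lambda\neq0$ and $r(\lambda)=1$. After rescaling, $\lambda$ is admissible.
Conversely, Theorem~\ref{thD} shows that each inequality in the list holds on the cone
and defines a facet. This proves Theorem~\ref{thA}.

None of these facets lies in a wall, because both components of
$(w\lambda,\hw\lambda)$ are nonzero, whereas the normal vector of a wall has a zero
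component. Finally, $\lambda$ is dominant and indivisible, so the ray through
$(w\lambda,\hw\lambda)$ determines $\lambda$, and then the cosets $wW_\lambda$ and
$\hw\hW_\lambda$. So distinct triples give distinct facets. This proves
Theorem~\ref{thB}.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{Redundant inequalities}

\begin{proof}[Proof of Theorem~\ref{thC}]
By Lemma~\ref{lem:deg}, $\eta$ is dominant. Let $f$ be a semi-invariant whose weight is
a positive multiple of $(\nu,\hnu)$. Apply Lemma~\ref{lem:slice} to the left action of
$G$ alone, to get $\psi:\hG_f\longto U$. Right translations by $\hB$ commute with $G$
and multiply $f$ by scalars. So they leave $m$, and hence $\psi$, unchanged.

If $y\in C^+\cap\hG_f$, then $\bar y\in\hG_f$. Hence
$\psi(\tau(t).y)=(w\lambda)(t)\,\psi(y)\,(w\lambda)(t)^{-1}$ has a limit at $0$, that
is, $\psi(y)\in U_{\geq0}$. Now let $x=uy\hu^{-1}\in\hG_f$, with $(u,\hu)\in\bU_{<0}$
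and $y\in C^+$. The equality $\psi(x)=u\,\psi(y)$ determines $u$ from $x$. Then
\eqref{eq:fiber} determines $\hu$, and hence $y$.

So $\eta$ is injective on $\eta^{-1}(\hG_f)$. It is therefore birational and, by
Zariski's main theorem, an open immersion on this open set. By Lemma~\ref{lem:ineq},
this set meets $\{e\}\times C$. Thus $(C,\tau)$ is well covering, and
Proposition~\ref{prop:dict} applies.
\end{proof}

\subsection{The case of tensor products}

Let $G$ be semisimple and diagonal in $\hG=G^s$, with $s\geq2$, $\hT=T^s$ and
$\hB=B^s$. Write $(w,\hw)=(w_0,\dots,w_s)$ and $(\nu,\hnu)=(\nu_0,\dots,\nu_s)$. For a
simple root $\alpha$, let $\omega_\alpha^\vee$ be the fundamental coweight. For a set
$I$ of simple roots, let $P(I)$ be the standard parabolic subgroup whose Levi subgroup
has the simple roots outside $I$. The Belkale--Kumar product $\odot_0$ on
${\rm H}^*(G/P(I),\ZZ)$ has the following property \cite[Proposition~17]{BK}: the
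equality
\begin{equation}\label{eq:BK}
[\Lambda_{w_0}]\odot_0\cdots\odot_0[\Lambda_{w_s}]=[\pt]
\end{equation}
holds if and only if \eqref{c1} holds in $G/P(I)$, and \eqref{c2} holds with
$\omega_\alpha^\vee$ in place of $\lambda$ for every $\alpha\in I$.

\begin{coro}
If \eqref{eq:BK} holds, the equations
$\sum_i\langle w_i\omega_\alpha^\vee,\nu_i\rangle=0$, for $\alpha\in I$, cut out a face
of $\lr(G,G^s)$ of codimension $|I|$. All faces meeting the interior of the dominant
chamber arise in this way.
\end{coro}

\begin{proof}
A dominant $\lambda$ has $P=P(I)$ if and only if
$\lambda=\sum_{\alpha\in I}n_\alpha\omega_\alpha^\vee$ with all $n_\alpha>0$. Then
$\lambda^+=\lambda$, and $r(\lambda)=|I|$ because $\hfg/\fg\simeq\fg^{s-1}$. Neither
$C$ nor $\eta$ depends on the $n_\alpha$. By Proposition~\ref{prop:dict}, if \eqref{c1}
and \eqref{c2} hold for one such $\lambda$, they hold for all of them. Since \eqref{c2}
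is linear in $\lambda$, this is equivalent to \eqref{eq:BK}.

In that case \eqref{ineq} holds on the cone for all such $\lambda$, hence in the limit
for each $\omega_\alpha^\vee$ with $\alpha\in I$. So $\Face(\lambda,w,\hw)$ is cut out
by the stated equations, and Theorem~\ref{thD} concludes.
\end{proof}

\end{document}
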